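\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Pac}{\mathcal{P}_{ac}}

\begin{document}

\title[Dispersion on star-graphs by reflection]{A reflection proof of the dispersive and Strichartz estimates on a star-shaped graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grecu and Ignat on dispersive and Strichartz estimates for the Schr\"odinger group on a star-shaped graph with an arbitrary self-adjoint coupling. The absolutely continuous part of the group is obtained from the free group on the line through one reflection operator, which is bounded on every $L^p$. All the estimates are therefore inherited from the line. The reflection removes the bound states by itself, so neither the resolvent nor the spectrum has to be computed. The constants can moreover be chosen independent of the coupling and of the number of edges.
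\end{abstract}

\maketitle

\section{Introduction}

The linear Schr\"odinger equation on the line, $\ii u_t+u_{xx}=0$ with $u(0)=u_0$, is solved by the Fourier multiplier $\ee^{\ii t\Delta}$ with symbol $\ee^{-\ii tk^2}$. Two families of estimates for this group are classical \cite[Chapter 2]{cazenave}, \cite{keel}.
\begin{enumerate}[label=(\roman*)]
\item Dispersive estimates: for $p\in[1,2]$ and $t\neq0$,
\begin{equation}\label{free1}
\|\ee^{\ii t\Delta}u_0\|_{L^{p'}(\rr)}\leq(4\pi|t|)^{\frac12-\frac1p}\|u_0\|_{L^p(\rr)}.
\end{equation}
\item Strichartz estimates: for admissible pairs $(q,r)$ and $(\tilde q,\tilde r)$,
\begin{align}
\|\ee^{\ii t\Delta}u_0\|_{L^q(\rr,L^r(\rr))}&\lesssim\|u_0\|_{L^2(\rr)},\label{free2}\\
\Big\|\int_\rr\ee^{-\ii s\Delta}F(s)\,ds\Big\|_{L^2(\rr)}&\lesssim\|F\|_{L^{q'}(\rr,L^{r'}(\rr))},\label{free3}\\
\Big\|\int_{s<t}\ee^{\ii(t-s)\Delta}F(s)\,ds\Big\|_{L^q(\rr,L^r(\rr))}&\lesssim\|F\|_{L^{\tilde q'}(\rr,L^{\tilde r'}(\rr))}.\label{free4}
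\end{align}
\end{enumerate}
Here a prime marks the dual exponent, and $(q,r)$ is called admissible when $2\leq q,r\leq\infty$ and $2/q+1/r=1/2$.

Grecu and Ignat \cite{grecu} proved the same estimates for $\ee^{-\ii tH}\Pac$, where $-H$ is the Laplacian on a star-graph with any self-adjoint vertex condition $Au(0)+Bu'(0)=0$, and $\Pac$ projects onto its absolutely continuous subspace. In this paper their theorem is deduced from \eqref{free1}--\eqref{free4} through the identity
\begin{equation}\label{factor}
\ee^{-\ii tH}\Pac=R\,\ee^{\ii t\Delta}E .
\end{equation}
Here $R$ is the restriction to $x>0$, and $Ef$ is the sum of $f$ and a reflected wave, chosen so that $(A+B\frac{d}{dx})Ef$ is odd.

The proof in \cite{grecu} starts from the resolvent kernel. It locates the spectrum using Weyl's theorem and an eigenvalue count, establishes a limiting absorption principle, and applies van der Corput's lemma to a regularized Stone formula. From that proof we keep only the fact that the scattering matrix is rational and unitary, which goes back to Kostrykin and Schrader \cite{kostrykin} and is verified below. Naumkin and Weder \cite{naumkin} extended the theorem to operators with a potential, using generalized Fourier transforms and stationary scattering theory. A key point for them is that the scattering matrix is the Fourier transform of a finite measure, and we use the elementary case of this idea. The wave operators also transfer estimates from a free group, but in general they are unbounded on $L^1$ and $L^\infty$ \cite{weder}.

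Reflection formulas are known for particular couplings. The device of turning a Robin condition into a Dirichlet one by a first order operator was developed by Bondurant and Fulling \cite{bondurant}, who trace it back to work of Bryan from 1891. Fulling \cite{fulling} applied it to star-graphs with a repulsive $\delta$--coupling. Explicit propagators were used to prove dispersion for a $\delta$ potential on the line in \cite{holmer,datchev}, and for the Kirchhoff and the repulsive $\delta$ and $\delta'$--couplings in \cite{adami}. The argument closest to ours is that of Pausader and Xie \cite[Section 2.3]{pausader}. They prove \eqref{factor} for a scalar repulsive Robin condition, in which case $\Pac=I$ and $Ef$ is an extension of $f$. Step I in the proof of Proposition \ref{representation} is their argument. As they remark, the sign condition is needed for their extension to be bounded. A general coupling can be diagonalized into scalar ones \cite[Section 2.1]{naumkin}, but the attractive components then call for a second construction, on the orthogonal complement of the bound states, as in \cite{bondurant}.

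The simplification made here is not to require that $Ef$ extend $f$. On the graph, the difference $f-REf$ solves $Aw+Bw'=0$. The decaying solutions of this system form a finite-dimensional space invariant under $H$, so the difference is a sum of eigenfunctions. This gives $RE=\Pac$ for all couplings at once, with no diagonalization, no distinction of cases and no prior information on the spectrum.

Section \ref{section2} fixes the notation and states the results. In Section \ref{section3} we prove \eqref{factor}, deduce the estimates, and finally show that their constants are universal. The applications to nonlinear equations given in \cite{grecu} are not revisited.

\section{Preliminaries and main results}\label{section2}

\subsection{Self-adjoint Laplacians on star-graphs}
Let $\G$ consist of $n\geq1$ half-lines joined at their origins. We view a function on $\G$ as a map $f=(f_1,\dots,f_n)^T:(0,\infty)\to\cc^n$, and set
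\[
\|f\|_{L^p(\G)}^p=\sum_{j=1}^n\|f_j\|_{L^p(0,\infty)}^p,\qquad \|f\|_{L^\infty(\G)}=\max_j\|f_j\|_{L^\infty(0,\infty)}.
\]
The spaces $L^p(\rr,\cc^n)$ are normed in the same way. Functions on $\G$ are extended by zero to $\rr$, and $R$ denotes the restriction from $\rr$ to $(0,\infty)$. The group $\ee^{\ii t\Delta}$ acts on each component, so \eqref{free1}--\eqref{free4} hold for $\cc^n$-valued functions. We write $\Sch$ for the $\cc^n$-valued Schwartz class on $\rr$, and
\[
f^\vee(x)=f(-x),\qquad\widehat f(k)=\int_\rr\ee^{-\ii kx}f(x)\,dx .
\]

Let $A$ and $B$ be complex $n\times n$ matrices such that
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} the $n\times2n$ matrix $(A,B)$ has rank $n$;
\item\label{H2} $AB^\dagger=BA^\dagger$.
\end{enumerate}
These are the conditions \cite{kostrykin} under which the operator $H=-\Delta(A,B)$, given by
\[
Hu=-u'',\qquad\mathcal D(H)=\{u\in H^2((0,\infty),\cc^n):Au(0)+Bu'(0)=0\},
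\]
is self-adjoint in $L^2(\G)$. The spectral measure $\nu_h$ of $h\in L^2(\G)$ is determined by
\[
\langle\ee^{-\ii tH}h,h\rangle=\int_\rr\ee^{-\ii t\lambda}\,d\nu_h(\lambda),\qquad t\in\rr,
\]
and $\Pac$ is the orthogonal projection onto the space of those $h$ for which $\nu_h$ is absolutely continuous. In particular, $\Pac$ annihilates every eigenfunction of $H$.

\subsection{Main results}
The first statement is \cite[Theorem 1]{grecu}. As usual, the operators in it are first defined for $u_0\in L^2(\G)$ and $F\in L^1(\rr,L^2(\G))$, and then extended by density.

\begin{theorem}[Grecu--Ignat]\label{theorem1}
Assume \ref{H1} and \ref{H2}. The following estimates hold, with constants depending only on $A$, $B$ and the exponents.
\begin{enumerate}[label=(\roman*)]
\item For $p\in[1,2]$ and $t\neq0$,
\[
\|\ee^{-\ii tH}\Pac u_0\|_{L^{p'}(\G)}\lesssim|t|^{\frac12-\frac1p}\|u_0\|_{L^p(\G)}.
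\]
\item For admissible pairs $(q,r)$ and $(\tilde q,\tilde r)$,
\begin{align*}
\|\ee^{-\ii tH}\Pac u_0\|_{L^q(\rr,L^r(\G))}&\lesssim\|u_0\|_{L^2(\G)},\\
\Big\|\int_\rr\ee^{\ii sH}\Pac F(s)\,ds\Big\|_{L^2(\G)}&\lesssim\|F\|_{L^{q'}(\rr,L^{r'}(\G))},\\
\Big\|\int_{s<t}\ee^{-\ii(t-s)H}\Pac F(s)\,ds\Big\|_{L^q(\rr,L^r(\G))}&\lesssim\|F\|_{L^{\tilde q'}(\rr,L^{\tilde r'}(\G))}.
\end{align*}
\end{enumerate}
\end{theorem}

A short additional computation, not needed for Theorem \ref{theorem1}, removes the dependence on the coupling. For repulsive $\delta$ and $\delta'$--couplings on three edges, independence of the coupling strength was noted in \cite{adami}.

\begin{theorem}\label{theorem2}
The constants in Theorem \ref{theorem1} can be chosen independent of $n$, $A$ and $B$. In part {\rm(i)} one may take $(\pi/4)^{\frac12-\frac1p}$.
\end{theorem}

\section{Proofs of the main results}\label{section3}

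\subsection{The solution via reflection}
Put $Lu=Au+Bu'$, so that the vertex condition reads $(Lu)(0)=0$. On the line, $L$ is the Fourier multiplier with symbol $M(k)=A+\ii kB$.

\begin{lem}\label{reflection}
There is a linear operator $E$, bounded on $L^p(\rr,\cc^n)$ for all $1\leq p\leq\infty$, which maps $\Sch$ into $\Sch$ and satisfies
\begin{equation}\label{odd}
LEf=Lf-(Lf)^\vee,\qquad f\in\Sch .
\end{equation}
\end{lem}

\begin{proof}
Let $k\neq0$ be real. By \ref{H2},
\[
M(k)M(k)^\dagger=AA^\dagger+k^2BB^\dagger=M(-k)M(-k)^\dagger,
\]
and this matrix is positive definite by \ref{H1}. Hence $M(k)$ is invertible and the scattering matrix $G(k)=-M(k)^{-1}M(-k)$ is unitary.

The entries of $G$ are thus bounded rational functions, with no pole on $\rr$ or at infinity. By partial fractions, each is a linear combination of $1$ and of powers of functions $(a+\ii k)^{-1}$ with $\Re a\neq0$. Now
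\begin{equation}\label{exponential}
(a+\ii k)^{-1}\ \text{ is the Fourier transform of }\ \pm\ee^{-ax}\mathbf 1_{\{\pm x>0\}}\in L^1(\rr)\quad\text{if }\pm\Re a>0,
\end{equation}
and powers correspond to convolutions. So $G=\widehat\mu$ for a matrix $\mu$ of finite measures. Define
\[
Ef=f+\mu*f^\vee,\qquad\text{that is,}\qquad\widehat{Ef}(k)=\widehat f(k)+G(k)\widehat f(-k).
\]
This operator is bounded on $L^p$ by Young's inequality. It preserves $\Sch$ because all derivatives of $G$ are bounded. Finally $M(k)\widehat{Ef}(k)=M(k)\widehat f(k)-M(-k)\widehat f(-k)$, which is \eqref{odd}.
\end{proof}

\begin{prop}\label{representation}
For all $f\in L^2(\G)$ and $t\in\rr$ we have $\ee^{-\ii tH}\Pac f=R\,\ee^{\ii t\Delta}Ef$.
\end{prop}

\begin{proof}
Both sides are continuous in $f\in L^2(\G)$, so we may assume that $f$ is smooth with compact support in $(0,\infty)$. Then $f$ and $Ef$ belong to $\Sch$. Set $h=REf$.

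\smallskip
\noindent{\bf Step I. The evolution of $h$.}
Let $v(t)=\ee^{\ii t\Delta}Ef\in\Sch$. The free group commutes with $L$ and preserves oddness. By \eqref{odd}, $Lv(t)$ is therefore odd, and so it vanishes at $x=0$. Thus $u=Rv\in C^1(\rr,L^2(\G))$ takes its values in $\mathcal D(H)$ and solves $\ii u_t=Hu$ with $u(0)=h$. Consequently $\ee^{\ii tH}u(t)$ has zero derivative, and
\begin{equation}\label{evolution}
\ee^{-\ii tH}h=R\,\ee^{\ii t\Delta}Ef .
\end{equation}

\noindent{\bf Step II. $\Pac h=h$.}
By \eqref{evolution} and Plancherel's theorem,
\[
\langle\ee^{-\ii tH}h,h\rangle=\int_\rr\ee^{-\ii tk^2}\rho(k)\,dk,\qquad \rho=\frac1{2\pi}\big\langle\widehat{Ef},\widehat h\big\rangle_{\cc^n}\in L^1(\rr).
\]
A finite measure is determined by its Fourier transform, so $\nu_h(\Omega)=\int_{\{k^2\in\Omega\}}\rho(k)\,dk$ for every Borel set $\Omega$. This vanishes when $\Omega$ has Lebesgue measure zero.

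\smallskip
\noindent{\bf Step III. $\Pac(f-h)=0$.}
By \eqref{odd}, $L(f-Ef)=(Lf)^\vee$, which vanishes on $[0,\infty)$. Hence $f-h$ belongs to
\[
N=\{R\psi:\ \psi\in\Sch,\ L\psi=0\text{ on }[0,\infty)\}.
\]
Evaluating $L\psi=0$ at the origin gives $N\subset\mathcal D(H)$, and differentiating it twice gives $HN\subset N$. The polynomial $D(z)=\det(A+zB)$ is not zero, since $M(1)$ is invertible. Substituting $z=\frac{d}{dx}$ in the identity $\operatorname{adj}(A+zB)(A+zB)=D(z)I$, we see that each component of each $w\in N$ solves the scalar equation $D(\frac{d}{dx})w_j=0$. So $N$ is finite-dimensional. As $H$ is symmetric and maps $N$ into itself, $N$ is spanned by eigenfunctions of $H$, and $\Pac N=\{0\}$.

\smallskip
Steps II and III give $\Pac f=h$, and \eqref{evolution} becomes the asserted identity.
\end{proof}

\subsection{Dispersive and Strichartz estimates}

\begin{proof}[Proof of Theorem \ref{theorem1}]
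The restriction $R$ increases no $L^p$ norm. Proposition \ref{representation}, \eqref{free1} and Lemma \ref{reflection} therefore give
\[
\|\ee^{-\ii tH}\Pac u_0\|_{L^{p'}(\G)}\lesssim|t|^{\frac12-\frac1p}\|Eu_0\|_{L^p(\rr,\cc^n)}\lesssim|t|^{\frac12-\frac1p}\|u_0\|_{L^p(\G)},
\]
which is (i). By the same proposition, the three functions estimated in (ii) are
\[
R\,\ee^{\ii t\Delta}Eu_0,\qquad R\int_\rr\ee^{-\ii s\Delta}EF(s)\,ds,\qquad R\int_{s<t}\ee^{\ii(t-s)\Delta}EF(s)\,ds .
\]
Their bounds follow from \eqref{free2}, \eqref{free3} and \eqref{free4}, because $E$ is bounded on $L^2$, $L^{r'}$ and $L^{\tilde r'}$.
\end{proof}

\begin{rem}
The mechanism is visible for $n=1$, $B=1$ and $A=a\in\rr\setminus\{0\}$, where $G(k)=1-2a/(a+\ii k)$. If $a<0$, then $\mu$ is supported in $(-\infty,0]$, so $REf=f$, and $E$ is the extension used in \cite{pausader}. If $a>0$, then \eqref{exponential} gives
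\[
REf(x)=f(x)-2a\,\ee^{-ax}\int_0^\infty\ee^{-ay}f(y)\,dy .
\]
The part of the reflected wave lying in $x>0$ cancels exactly the component of $f$ along the bound state $\ee^{-ax}$.
\end{rem}

\subsection{Uniformity with respect to the coupling}

\begin{proof}[Proof of Theorem \ref{theorem2}]
The unitary matrix $M(1)^{-1}M(-1)$ has an orthonormal basis of eigenvectors $\xi_1,\dots,\xi_n$, with eigenvalues $\ee^{-2\ii\theta_m}$, $\theta_m\in\rr$. Since $M(k)=\frac{1+k}2M(1)+\frac{1-k}2M(-1)$,
\[
M(k)\xi_m=\ee^{-\ii\theta_m}(\cos\theta_m+\ii k\sin\theta_m)\,M(1)\xi_m .
\]
It follows that, for real $k\neq0$,
\[
G(k)\xi_m=g_m(k)\xi_m,\qquad g_m(k)=1-\frac{2\cos\theta_m}{\cos\theta_m+\ii k\sin\theta_m}.
\]
The function $g_m$ is either a constant $\pm1$, or equals $1-2a/(a+\ii k)$ with $a=\cot\theta_m\neq0$. By \eqref{exponential}, it is the Fourier transform of a measure of total variation at most $3$. The same is then true of each entry $G_{jl}=\sum_m(\xi_m)_j\overline{(\xi_m)_l}\,g_m$, because $\sum_m|(\xi_m)_j(\xi_m)_l|\leq1$ by the Cauchy--Schwarz inequality. Hence
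\[
\|(Eu_0)_j\|_{L^1(\rr)}\leq4\|u_0\|_{L^1(\G)},\qquad j=1,\dots,n .
\]
Proposition \ref{representation} and \eqref{free1}, applied to each component, now yield
\begin{equation}\label{universal}
\|\ee^{-\ii tH}\Pac u_0\|_{L^\infty(\G)}\leq\frac{2}{\sqrt{\pi|t|}}\,\|u_0\|_{L^1(\G)} .
\end{equation}
The operator $U(t)=\ee^{-\ii tH}\Pac$ is a contraction on $L^2(\G)$, so the Riesz--Thorin theorem gives the stated constant in (i).

For (ii) we use \cite[Theorem 1.2]{keel}. It states that if $X$ is a measure space and $U(t)$ are contractions on $L^2(X)$ with $\|U(t)U(s)^*\|_{L^1\to L^\infty}\leq C|t-s|^{-1/2}$, then \eqref{free2}--\eqref{free4} hold on $X$ with $U(t)$, $U(s)^*$ and $U(t)U(s)^*$ in place of the free propagators. The resulting constants depend only on $C$ and the exponents. In our case $U(t)U(s)^*=U(t-s)$, so \eqref{universal} allows $C=2/\sqrt\pi$.
\end{proof}

\end{document}
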